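\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\qed\vspace{4pt}}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\mV}{\mathfrak{V}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Sp}{\mathrm{Sp}\,}
\numberwithin{equation}{section}

\begin{document}
\title[The motivic Serre invariant as a finite sum]
{The motivic Serre invariant of a variety as a finite sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
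Let $K$ be a complete discretely valued field of characteristic
zero with perfect residue field. We give a short proof of
Nicaise's theorem that the motivic Serre invariant extends to a
ring morphism on the Grothendieck ring of $K$-varieties, and we
deduce his trace formula. The invariant of a smooth variety is
obtained by adding up the invariants of the level sets of a
height function, almost all of which vanish. The proof needs
neither weak factorization, nor N\'eron smoothening of pairs, nor
resolution of singularities over the valuation ring. An appendix
removes the use of motivic integration as well.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field, with valuation ring
$R$ and perfect residue field $k$, and put
$\Lambda=K_0(Var_k)/(\LL-1)$. Loeser and Sebag \cite{LS} attached
to a smooth quasi-compact rigid $K$-variety $X$ its motivic Serre
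invariant $S(X)\in\Lambda$, the class of the special fiber of a
weak N\'eron model. The same definition makes sense for smoothly
bounded varieties, which include the smooth and proper ones.
Nicaise \cite[5.4]{Ni} proved that, if $K$ has characteristic
zero, this invariant extends uniquely to a ring morphism
$S:\mathcal{M}_K\to\Lambda$. From this he derived a trace formula
for varieties that may be open or singular \cite[6.4]{Ni}.

This article has three parts:
\begin{enumerate}
\item a direct construction of the morphism $S$ (Theorem
\ref{main});
\item the deduction of the trace formula (Theorem \ref{trace});
\item an elementary proof that the weak N\'eron model may be
chosen freely (Theorem \ref{indep}).
\end{enumerate}
The first part occupies Sections \ref{sec-cyl}--\ref{sec-main}.
No result of \cite{Ni} is used in any of the proofs.

The proof in \cite{Ni} starts from Bittner's presentation of the
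Grothendieck ring \cite{Bi}, which rests on the weak factorization
theorem \cite{AKMW}. To check the blow-up relations, it develops a
N\'eron smoothening process for pairs, using Greenberg's
approximation theorem. A further argument identifies the resulting
morphism on smoothly bounded varieties.

The closest earlier work to ours is Chapter 2 of Bultot's thesis
\cite{Bu}, which already avoids weak factorization. Bultot
exhausts a smooth variety by quasi-compact rigid subvarieties and
shows that their Serre invariants stabilize. The idea of defining
$S$ by such a stabilization is his. His construction assumes
resolution of singularities for $R$-schemes of finite type, which
Hironaka's theorem does not supply in mixed characteristic. When
$k$ has characteristic zero, Hrushovski and Loeser \cite{HL} have
also recovered the Serre invariant from the integration theory of
Hrushovski and Kazhdan.

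Our argument takes place on the generic fiber. Section
\ref{sec-cyl} records that $S$ is a finitely additive measure on
suitable sets of unramified points. In Section \ref{sec-tube} we
use an exponential series to prove a case of Kiehl's tubular
neighbourhood theorem \cite{Ki}: a thin tube around a smooth
subvariety is a product with a polydisc. A polydisc has Serre
invariant $1$ and a circle has Serre invariant $0$, and these two
facts are all the local information we need.

In Section \ref{sec-main} we cut the set of unramified points of a
smooth variety $U$ into the level sets of a \emph{height}
$\lambda$, a tuple of functions that measure the distance to
infinity. Almost all level sets split into pieces that have a
circle as a factor, so that the sum
$$\sum_{a}S(\lambda^{-1}(a))$$
is finite. This sum is the invariant of $U$. Summing over level
sets of order functions is a standard device of motivic
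integration \cite{DL1}. The point here is that two heights, written
side by side, form a height again. Independence of $\lambda$,
multiplicativity and additivity then all come from rearranging a
finite sum. The external inputs are the existence of formal models
and weak N\'eron models, Nagata's embedding theorem, and Hironaka's
theorem over the field $K$, which the uniqueness statement calls
for in any case.

Section \ref{sec-trace} treats the trace formula. The Appendix
concerns the definition of $S(X)$ for quasi-compact $X$. Nicaise
and Sebag \cite{NS2} pointed out that, in mixed characteristic, the
proof by motivic integration only shows that $S(X)$ is well defined
once universally homeomorphic $k$-varieties are identified, and
they amended \cite[5.4]{Ni} accordingly. We prove by dilatations
that $S(X)$ is well defined in $\Lambda$ itself, so that the
theorem holds as originally stated. A reader who takes the
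definition of $S(X)$ for granted can skip the Appendix.

\subsection*{Notation}
Varieties are reduced, separated and of finite type. Rigid
varieties are separated. Formal $R$-schemes $\X$ are separated and
topologically of finite type, with special fiber $\X_s$ and generic
fiber $\X_\eta$. The symbol $\LL$ is the class of the affine line,
and $\mathcal{M}_K=K_0(Var_K)[\LL^{-1}]$.

We fix a uniformizer $\pi$ of $R$ and a maximal unramified
extension $F$ of $K$, with residue field $k^s$ and valuation
$v:F\to\Z\cup\{\infty\}$. For an algebraic or rigid $K$-variety
$X$, the set $X(F)$ is the union of the sets $X(K')$ with
$K'\subset F$ finite over $K$. If $\X$ is smooth over $R$, the
specialization map $sp:\X_\eta(F)\to\X_s(k^s)$ is onto, by Hensel's
lemma. For a finite tuple of functions $g=(g_1,\ldots,g_m)$ we
write $v(g)$ for the function $x\mapsto\min_i v(g_i(x))$ on
$F$-points, with $\min\emptyset=\infty$. ``Almost all'' means all
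but finitely many.

\section{Weak N\'eron models and cylinders}\label{sec-cyl}
\begin{definition}[Weak N\'eron models]
A weak N\'eron model of a rigid $K$-variety $X$ is a smooth formal
$R$-scheme $\X$ together with an open immersion $\X_\eta\to X$ that
is bijective on $F$-points. We call $X$ smoothly bounded if
$X(F)=V(F)$ for some smooth quasi-compact open $V\subset X$. An
algebraic $K$-variety is smoothly bounded if its analytification
is.
\end{definition}

\begin{remark}
For an algebraic variety $X$, the definition in \cite{Ni} asks that
$X(F)$ be bounded in the sense of \cite[1.1.2]{BLR} and contained
in the smooth locus. Then $X(F)$ is bounded in the smooth locus
\cite[1.1.9]{BLR}, hence covered by finitely many smooth affinoid
domains. So $X$ is smoothly bounded in the above sense.
\end{remark}

We use two standard facts about a quasi-compact rigid $K$-variety
$V$.
\begin{itemize}
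\item[(M1)] Given finitely many quasi-compact opens of $V$, and
finitely many morphisms from $V$ to generic fibers of formal
$R$-schemes, there is a flat formal model of $V$ on which these
opens come from open formal subschemes and to which these morphisms
extend (Raynaud; see \cite[\S4]{BL}).
\item[(M2)] If $V$ is smooth and $\mV$ is a flat formal model of
$V$, then $V$ has a weak N\'eron model $\X$ such that
$\X_\eta\to V$ extends to a morphism $\X\to\mV$ \cite[\S3]{BS}.
\end{itemize}
In particular, a smoothly bounded rigid variety $X$ has a weak
N\'eron model $\X$. Its \emph{motivic Serre invariant} is
$S(X)=[\X_s]\in\Lambda$, which does not depend on $\X$ (see
\cite{LS} and Theorem \ref{indep}). For a smoothly bounded
algebraic variety one puts $S(X)=S(X^{an})$. A closed polydisc of
radius $|\pi|^n$ has invariant $1$, and the circle $|T|=|\pi|^n$
has invariant $[\Gm]=0$.

\begin{definition}[Cylinders]
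A cylinder in a smooth rigid $K$-variety $X$ is a set $C=V(F)$,
with $V\subset X$ a quasi-compact open. We put $S(C)=S(V)$. A
cylinder in a smooth algebraic $K$-variety is a cylinder in its
analytification.
\end{definition}
The value $S(C)$ depends only on $C$: if $V(F)=V'(F)$, then a weak
N\'eron model of $V\cap V'$ is one of $V$ and of $V'$. For the same
reason it does not change if we view $C$ in a larger or smaller
open subvariety in which it is a cylinder. The intersection of a
cylinder in an open $X_1\subset X$ with a cylinder in an open
$X_2\subset X$ is a cylinder in $X_1\cap X_2$.

\begin{lemma}\label{measure}
$(a)$ The cylinders in $X$ are stable under finite unions,
intersections and differences, and $S$ is additive on finite
disjoint unions.

$(b)$ If $\X$ is a smooth formal $R$-scheme and $Z\subset\X_s$ is
locally closed, then $sp^{-1}(Z)$ is a cylinder in $\X_\eta$, and
$S(sp^{-1}(Z))=[Z]$.

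$(c)$ If $C$ and $C'$ are cylinders in $X$ and $X'$, then
$S(C\times C')=S(C)S(C')$.
\end{lemma}
\begin{proof}
Finite unions and intersections of quasi-compact opens are
quasi-compact. On an affine open of $\X$ in which $Z$ is defined by
$\pi,f_1,\ldots,f_m$, the set $sp^{-1}(Z)$ consists of the
$F$-points of the affinoid domain $\{|f_i|\leq|\pi|\}$. Hence
$sp^{-1}(Z)$ is a cylinder.

Let $C_i=V_i(F)$, for $i=1,2$. By (M1) and (M2), $V_1\cup V_2$ has
a weak N\'eron model $\X=\X_1\cup\X_2$, where $\X_i$ is open in
$\X$ and a weak N\'eron model of $V_i$. Then
$C_1\setminus C_2=sp^{-1}(\X_s\setminus\X_{2,s})$ is a cylinder. If
$C_1$ and $C_2$ are disjoint, so are $\X_1$ and $\X_2$, because
$sp$ is onto. This proves $(a)$. The formula in $(b)$ holds by
definition for open $Z$, and follows from $(a)$ in general.
Finally, a product of weak N\'eron models is a weak N\'eron model
of the product.
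\end{proof}

\begin{lemma}\label{cut}
Let $C$ be a cylinder in a smooth $K$-variety $Y$.

$(a)$ Given a Zariski open cover of $Y$, we can partition $C$ into
finitely many sets, each of which is a cylinder in a member of the
cover.

$(b)$ Let $g$ be a tuple of regular functions on $Y$, with common
zero locus $B$. Then $v(g)$ is bounded below on $C$, and bounded if
$B$ is empty. For $n\in\Z$, the set $C\cap\{v(g)\geq n\}$ is a
cylinder in $Y$, and $C\cap\{v(g)=n\}$ is a cylinder in
$Y\setminus B$.
\end{lemma}
\begin{proof}
Write $C=V_1(F)\cup\dots\cup V_m(F)$ with each $V_i$ affinoid and
contained in a member of the cover. The sets
$V_i(F)\setminus\bigcup_{j<i}V_j(F)$ prove $(a)$. For $(b)$ we may
take $C=V(F)$ with $V$ affinoid. Analytic functions on $V$ are
bounded, and if $B$ is empty then $\sum a_ig_i=1$ for some
$a_i\in\mathcal{O}(V)$. This gives the bounds. The conditions
$\max|g_i|\leq|\pi|^n$ and $\max|g_i|=|\pi|^n$ define quasi-compact
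opens of $V$, and the second one avoids $B$.
\end{proof}

\section{Tubular neighbourhoods}\label{sec-tube}
In this section and the next two, $K$ has characteristic zero. The
following lemma is a form of Kiehl's theorem \cite[1.18]{Ki}.

\begin{lemma}\label{tube}
Let $V=\Sp A$ be affinoid, let $t_1,\ldots,t_c\in A$, and let
$\partial_1,\ldots,\partial_c$ be bounded $K$-derivations of $A$
with $\partial_it_j=\delta_{ij}$. Put
$V_0=\Sp A/(t_1,\ldots,t_c)$. For $n\gg0$ there is an isomorphism
$$\{x\in V: |t_j(x)|\leq|\pi|^n\text{ for all }j\}\ \cong\
V_0\times\{T: |T_j|\leq|\pi|^n\text{ for all }j\}$$
under which $t_j$ becomes $T_j$, and every $f\in A$ killed by all
$\partial_i$ becomes the pull-back of $f|_{V_0}$.
\end{lemma}
\begin{proof}
Put $A_n=A\langle\pi^{-n}T_1,\ldots,\pi^{-n}T_c\rangle$, and let
the $\partial_i$ act on coefficients. The derivation
$D=\sum T_i\partial_i$ of $A_n$ has norm at most
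$|\pi|^n\max\|\partial_i\|$, while $|1/m!|$ grows at most
exponentially with $m$. So for $n\gg0$ the series $\exp(D)$ and
$\exp(-D)$ converge. By the Leibniz rule, they are mutually inverse
ring automorphisms of $A_n$. Now $\exp(D)$ fixes $T_j$ and $f$, and
it sends $t_j-T_j$ to $t_j$. It therefore induces an isomorphism
$$A_n/(t_1-T_1,\ldots,t_c-T_c)\cong A_n/(t_1,\ldots,t_c),$$
and these are the affinoid algebras of the two sides.
\end{proof}

\begin{prop}\label{local}
Let $(t_1,\ldots,t_d):Y\to\A^d_K$ be an \'etale morphism of
$K$-varieties, and let $C$ be a cylinder in $Y$. Fix $c\leq d$, and
let $Z$ be the zero locus of $t=(t_1,\ldots,t_c)$.

$(a)$ For $n\gg0$ we have $S(C\cap\{v(t)\geq n\})=S(C\cap Z(F))$,
where $C\cap Z(F)$ is viewed as a cylinder in $Z$.

$(b)$ For almost all $b\in\Z^c$, the cylinder
$C_b=C\cap\{v(t_1)=b_1,\ldots,v(t_c)=b_c\}$ satisfies $S(C_b)=0$.
\end{prop}
\begin{proof}
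A finite intersection of affinoid domains in $Y^{an}$ is affinoid.
By inclusion and exclusion, we may therefore assume that $C=V(F)$
with $V$ affinoid. The operators $\partial/\partial t_i$ are
bounded derivations of $\mathcal{O}(V)$. So $(a)$ follows from
Lemmas \ref{tube} and \ref{measure}$(c)$, since a polydisc has
invariant $1$.

For $(b)$, apply Lemma \ref{tube} to each single function $t_j$,
with the derivation $\partial/\partial t_j$, which kills the other
coordinates. Choose $n$ that works for all $j\leq c$. If
$b_j\geq n$ for some $j$, then the domain
$\{|t_i|=|\pi|^{b_i},\ i\leq c\}$ in $V$ is the product of a smooth
affinoid variety and the circle $|T_j|=|\pi|^{b_j}$, so $S(C_b)=0$.
Since the $v(t_j)$ are bounded below on $C$, only finitely many of
the remaining sets $C_b$ are non-empty.
\end{proof}

\section{The extension to algebraic varieties}\label{sec-main}
Every $K$-variety is a dense open in a proper one, by Nagata's
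theorem. We use Hironaka's theorem \cite{Hi} in two forms.
\begin{itemize}
\item[(H1)] Let $U$ be a smooth dense open in a proper $K$-variety
$Y$, and let $Z\subset U$ be a smooth closed subvariety. There is a
proper birational morphism $Y'\to Y$, an isomorphism over $U$, such
that $Y'$ and the closure of $Z$ in $Y'$ are smooth.
\item[(H2)] Let $B$ be a nowhere dense closed subscheme of a smooth
$K$-variety $Y$. There is a proper birational morphism $Y'\to Y$,
an isomorphism over $Y\setminus B$, such that $Y'$ is smooth and
the inverse image of $B$ is a divisor whose support has strict
normal crossings.
\end{itemize}

\subsection{Heights}
\begin{definition}[Distance functions and heights]
Let $Y$ be a smooth and proper $K$-variety. A distance function for
a closed subscheme $B\subset Y$ is a map
$\lambda:Y(F)\to\Z\cup\{\infty\}$ of the following kind. The set
$Y(F)$ is partitioned into finitely many sets $C$, each a cylinder
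in an open $Y_C\subset Y$, and $\lambda=v(g_C)$ on $C$ for a tuple
$g_C$ that generates the ideal of $B$ on $Y_C$.

Let $\lambda_1,\ldots,\lambda_r$ be distance functions for closed
subschemes $B_1,\ldots,B_r$ of $Y$, and put
$U=Y\setminus\bigcup B_i$. The map
$\lambda=(\lambda_1,\ldots,\lambda_r):U(F)\to\Z^r$ is called a
height on $U$.
\end{definition}
Since $Y(F)$ is a cylinder, Lemma \ref{cut}$(a)$ shows that
distance functions exist, with generators prescribed on the members
of any open cover. By (H1), every smooth $K$-variety thus carries a
height. If $h:Y'\to Y$ is a morphism of smooth and proper
varieties, then inverse images of quasi-compact opens are
quasi-compact, so $\lambda\circ h$ is a distance function for
$h^{-1}(B)$. We may always discard the components of $Y$ that miss
$U$, and assume that $U$ is dense.

\begin{lemma}\label{height}
Let $\lambda:U(F)\to\Z^r$ be a height.

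$(a)$ The fibers of $\lambda$ are cylinders in $U$, and every
cylinder in $U$ meets only finitely many of them.

$(b)$ If $\lambda'$ is another height on $U$, then
$(\lambda,\lambda')$ is a height on $U$.

$(c)$ We have $S(\lambda^{-1}(a))=0$ for almost all $a\in\Z^r$.
\end{lemma}
\begin{proof}
Part $(a)$ follows from Lemma \ref{cut}$(b)$, since the tuples
$g_C$ have no common zero on $U\cap Y_C$. For $(b)$, suppose that
$\lambda$ and $\lambda'$ are defined on compactifications $Y$ and
$Y'$. Resolve the closure of the diagonal image of $U$ in
$Y\times Y'$ by (H1), and pull back both tuples.

For $(c)$, apply (H2) to the product of the ideals of the $B_i$. We
may then assume that the $B_i$ are divisors whose union has strict
normal crossings. By Lemma \ref{cut}$(a)$, we can partition $Y(F)$
into finitely many sets $C$ with the following properties. Each $C$
is a cylinder in an open with \'etale coordinates $t_1,\ldots,t_d$.
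On this open, the complement of $U$ is given by $t_1\cdots t_c=0$,
and on $C\cap U(F)$ we have
$$\lambda_i=v(u_i)+\sum_{j=1}^c m_{ij}\,v(t_j).$$
Here $u_i$ is a tuple without common zero, the $m_{ij}$ are
non-negative integers, and for each $j$ some $m_{ij}$ is positive.
By Lemma \ref{cut}$(b)$, we can subdivide $C$ so that the $v(u_i)$
are constant. Then $\lambda$ is constant on each set $C_b$ of
Proposition \ref{local}. Since the $v(t_j)$ are bounded below on
$C$, each fiber of $\lambda$ meets only finitely many $C_b$. So
$(c)$ follows from Proposition \ref{local}$(b)$.
\end{proof}

\begin{prop}\label{sum}
Let $U$ be a smooth $K$-variety and $\lambda$ a height on $U$. The
element
$$\sigma(U)=\sum_{a}S(\lambda^{-1}(a))\ \in\Lambda$$
does not depend on $\lambda$. Moreover:

$(a)$ $\sigma(U)=S(U)$ if $U$ is smoothly bounded;

$(b)$ $\sigma(U\times U')=\sigma(U)\sigma(U')$ for every smooth
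$K$-variety $U'$;

$(c)$ $\sigma(U)=\sigma(Z)+\sigma(U\setminus Z)$ for every smooth
closed subvariety $Z\subset U$.
\end{prop}
\begin{proof}
Let $\lambda'$ be a second height on $U$. By Lemma \ref{height},
the sum
$$\sum_{a,a'}S\bigl(\lambda^{-1}(a)\cap(\lambda')^{-1}(a')\bigr)$$
has finitely many non-zero terms, and each row and each column
comes from a finite partition of a fiber of $\lambda$ or
$\lambda'$. Summing by rows gives the value for $\lambda$, and
summing by columns gives the value for $\lambda'$.

$(a)$ The set $U(F)$ is a cylinder in $U$, and the non-empty fibers
of $\lambda$ form a finite partition of it.

$(b)$ If $\lambda'$ is a height on $U'$, then
$(x,x')\mapsto(\lambda(x),\lambda'(x'))$ is a height on
$U\times U'$. Its fibers are products, so Lemma \ref{measure}$(c)$
applies.

$(c)$ By (H1), choose a smooth compactification $Y$ of $U$ in which
the closure $\overline Z$ is smooth. Let $\lambda$ be a distance
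function for $Y\setminus U$. Cover $Y$ by opens on which the ideal
of $\overline Z$ is generated either by $1$ or by part of a system
of \'etale coordinates, and use these generators to define a
distance function $\mu$ for $\overline Z$. Then $\lambda$ restricts
to heights on $U$ and on $Z$, and $(\lambda,\mu)$ is a height on
$U\setminus Z$.

Fix $a$, and put $C=\lambda^{-1}(a)$. Applying Proposition
\ref{local}$(a)$ on the pieces of the partition that defines $\mu$,
we get $S(C\cap\{\mu\geq n\})=S(C\cap Z(F))$ for $n\gg0$. Since
$\mu$ is bounded below, additivity gives
$$S(C)=S(C\cap Z(F))+\sum_{m<n}S(C\cap\{\mu=m\})$$
for all $n\gg0$. The last sum may therefore be taken over all
$m\in\Z$. Summing over $a$ proves $(c)$.
\end{proof}

\subsection{The ring morphism}
\begin{theorem}[Nicaise \cite{Ni}, Thm.\,5.4]\label{main}
Let $K$ be of characteristic zero. There is exactly one ring
morphism
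$$S:\mathcal{M}_K\to K_0(Var_k)/(\LL-1)$$
that sends the class of each smooth and proper $K$-variety $X$ to
$S(X)$. This morphism sends $\LL-1$ to $0$, and it sends $[X]$ to
$S(X)$ whenever $X$ is smoothly bounded.
\end{theorem}
\begin{proof}
By (H1) and induction on the dimension, the classes of smooth and
proper varieties generate $K_0(Var_K)$. This gives uniqueness.

By a stratification of a $K$-variety $X$ we mean a partition into
smooth locally closed subvarieties $X_1,\ldots,X_r$ such that each
$X_1\cup\dots\cup X_i$ is closed. One exists by generic smoothness.
Put
$$S([X])=\sum_i\sigma(X_i).$$
If $X$ is smooth, this equals $\sigma(X)$, by Proposition
\ref{sum}$(c)$ and induction on $r$. Given a second stratification
$(X'_j)$ of an arbitrary $X$, stratify each $X_i\cap X'_j$. The
resulting pieces stratify each $X_i$ and each $X'_j$, so
$\sum\sigma(X_i)=\sum\sigma(X'_j)$. Thus $S([X])$ is well defined.

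A stratification of a closed subvariety, followed by one of its
complement, is a stratification of $X$. Hence $S$ respects the
scissor relations. It is a ring morphism on $K_0(Var_K)$ by
Proposition \ref{sum}$(a)$ and $(b)$, since classes of smooth
varieties generate this group. We have
$S(\LL)=\sigma(\mathbb{P}^1_K)-1=[\mathbb{P}^1_k]-1=1$, so $S$
extends to $\mathcal{M}_K$.

Finally, let $X$ be smoothly bounded, and choose a stratification
whose last member $X_r$ is the smooth locus. Then $X_r$ is smoothly
bounded with $S(X_r)=S(X)$, and the other members have no
$F$-points. Proposition \ref{sum}$(a)$ gives $S([X])=S(X)$.
\end{proof}

From now on we write $S(X)=S([X])$ for every $K$-variety $X$.

\begin{example}
Let $U$ be a smooth closed subvariety of $\A^N_K$. The function
$-v(1,x_1,\ldots,x_N)$ comes from a distance function for the
hyperplane at infinity in $\mathbb{P}^N_K$, so it restricts to a
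height on $U$. Hence $S(U)$ is the Serre invariant of the affinoid
variety $U^{an}\cap\{\max|x_i|\leq|\pi|^{-n}\}$, for every $n\gg0$.
\end{example}

\section{The trace formula}\label{sec-trace}
We now assume in addition that $k$ is algebraically closed, of
characteristic exponent $p$, and we fix a prime $\ell\neq p$. Let
$K^s$ be a separable closure of $K$, let $K^t$ be the tame closure,
and put $P=G(K^s/K^t)$. Let $\varphi$ be a topological generator of
$G(K^t/K)$. For $d>0$ prime to $p$, put $K(d)=K(\varpi)$ and
$R(d)=R[\varpi]$, where $\varpi^d=\pi$. Thus $\varphi^d$ generates
$G(K^t/K(d))$.

Traces on cohomology are alternating sums. The compactly supported
Euler characteristic induces a ring morphism
$\chi_{top}:\Lambda\to\Z$. We denote by $\acute{e}t$ the ring
morphism from $K_0(Var_K)$ to the Grothendieck ring of $\ell$-adic
representations of $G(K^s/K)$ that sends $[X]$ to
$\sum(-1)^i[H^i_c(X\times_KK^s,\Q_\ell)]$.

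\begin{definition}[Tame models]
A tame model of a smooth and proper $K$-variety $X$ is a regular
proper flat $R$-model $\mathcal{Y}$ whose special fiber
$\sum N_iE_i$ is a strict normal crossings divisor with all $N_i$
prime to $p$. The classes of the varieties that have a tame model
generate a subring $K_0^t(Var_K)$ of $K_0(Var_K)$.
\end{definition}
Put $E_i^o=E_i\setminus\bigcup_{j\neq i}E_j$. We quote two results
on nearby cycles. If $X$ has a tame model, then $P$ acts trivially
on $H(X\times_KK^s,\Q_\ell)$ \cite[2.23]{RZ}, and A'Campo's formula
holds \cite[2.6.2]{Ni2}:
\begin{equation}\label{acampo}
Trace(\varphi^d\,|\,H(X\times_KK^t,\Q_\ell))
=\sum_{N_i\mid d}N_i\,\chi_{top}(E_i^o).
\end{equation}
The matching formula for the Serre invariant is due to Nicaise and
Sebag \cite{NS1}. We include a proof, modelled on the computation
of Denef and Loeser \cite{DL2}.

\begin{lemma}\label{snc}
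If $X$ has a tame model, then $\chi_{top}(S(X\times_KK(d)))$ equals
the right hand side of \eqref{acampo}.
\end{lemma}
\begin{proof}
Partition $\mathcal{Y}_s$ into finitely many locally closed sets
$Z$ as follows. Each $Z$ lies in $\bigcap_{j\in J}E_j$ for some
$J$, and in an affine open $\Spec A$ on which $E_j$ has an equation
$x_j$ and $\pi=u\prod_{j\in J}x_j^{N_j}$, with $u$ a unit. The set
$X(K(d))=\mathcal{Y}(R(d))$ is the disjoint union of the sets
$C(Z,b)$ of points that specialize into $Z$ and at which $x_j$ has
$\varpi$-adic order $b_j$. Here $b$ runs through the tuples of
positive integers with $\sum N_jb_j=d$.

Treating $\varpi$ and the $y_j$ as variables, put
$$A'=A[\varpi,y_j^{\pm1}]\Big/
\Bigl(x_j-\varpi^{b_j}y_j\ (j\in J),\ \ u\prod_{j}y_j^{N_j}-1\Bigr).$$
We have $\varpi^d=\pi$ in $A'$, and
$A'[1/\varpi]=A\otimes_RK(d)$. The $R(d)$-points of $\Spec A'$ are
those of $\Spec A$ at which each $x_j$ has order $b_j$. Because the
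$N_j$ are prime to $p$, the $|J|+2$ elements given by $\varpi$ and
the displayed relations cut out a smooth $k$-scheme of codimension
$|J|+2$ in the regular scheme $\Spec A[\varpi,y_j^{\pm1}]$. Along
it they form a regular sequence, so the $\varpi$-adic completion of
$A'$ is flat, and hence smooth, over $R(d)$. By Lemma
\ref{measure}$(b)$, the set $C(Z,b)$ is a cylinder with
$$S(C(Z,b))=\Bigl[\bigl\{(z,y)\in Z\times\Gm^J:
u(z)\prod y_j^{N_j}=1\bigr\}\Bigr].$$
A monomial change of coordinates splits off a factor $\Gm^{|J|-1}$,
so this class is zero if $|J|>1$. If $J=\{i\}$, there is one $b$
when $N_i\mid d$, and none otherwise. The variety is then a Galois
cover of $Z$ of degree $N_i$, prime to $p$, so its Euler
characteristic is $N_i\chi_{top}(Z)$ \cite[\S3]{DeLu}. Now sum over
$Z$.
\end{proof}

\begin{theorem}[Trace formula; \cite{Ni}, Thm.\,6.4]\label{trace}
Let $d>0$ be prime to $p$, and let $\alpha\in K_0^t(Var_K)$. Then
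$\acute{e}t(\alpha)$ is a virtual representation of $G(K^t/K)$, and
$$\chi_{top}(S(\alpha\times_KK(d)))
=Trace(\varphi^d\,|\,\acute{e}t(\alpha)).$$
In particular, if $X$ is a $K$-variety with $[X]\in K_0^t(Var_K)$,
then
$$\chi_{top}(S(X\times_KK(d)))
=Trace(\varphi^d\,|\,H_c(X\times_KK^t,\Q_\ell)).$$
\end{theorem}
\begin{proof}
The first assertion holds for the generators of $K_0^t(Var_K)$, and
hence for all $\alpha$. Both sides of the first formula are ring
morphisms in $\alpha$, by Theorem \ref{main} for $K(d)$. They agree
on generators, by \eqref{acampo} and Lemma \ref{snc}. Since $P$ is
a pro-$p$-group, taking $P$-invariants is exact, and it turns
$H_c(X\times_KK^s,\Q_\ell)$ into $H_c(X\times_KK^t,\Q_\ell)$. It
leaves $\acute{e}t([X])$ unchanged by the first assertion. This
gives the second formula.
\end{proof}
If $k$ has characteristic zero, resolution of singularities
provides tame models, so the formula holds for every $K$-variety.

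\section{Appendix: independence of the weak N\'eron model}
Here $k$ is perfect and $K$ may have any characteristic. We use
only (M1) and (M2) from the preceding sections. Computing Serre
invariants by dilating the strata of a special fiber is a known
technique; see for instance \cite{HN}. We combine it with a descent
on the order of the Jacobian, in the spirit of N\'eron's
smoothening process \cite[Ch.\,3]{BLR}.

\subsection{Dilatations and Jacobians}
Let $h:\mY\to\X$ be a morphism of smooth formal $R$-schemes such
that $h_\eta$ is an open immersion. On a connected component
$\mY_0$ of $\mY$, the Jacobian determinant of $h$ is invertible on
the generic fiber, and the special fiber is integral. So this
determinant is locally a unit times $\pi^{e}$, for an integer
$e=e(\mY_0/\X)\geq0$. We have $e=0$ if and only if $h$ is \'etale
on $\mY_0$. We call $h$ a \emph{refinement} if $h_\eta$ is moreover
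bijective on $F$-points.

\begin{lemma}\label{dominant}
If $\X$ and $\mY$ are connected and $h_s$ is dominant, then
$e(\mY/\X)=0$.
\end{lemma}
\begin{proof}
The special fibers have the same dimension, so $h_s$ is finite and
free of some rank $m\geq1$ over a non-empty affine open $\Spf A$ of
$\X$. The inverse image of this open is affine, say $\Spf B$. Since
$A$ and $B$ are $\pi$-adically complete and $R$-flat, lifting a
basis shows that $B$ is free of rank $m$ over $A$. As $h_\eta$ is
an open immersion, $m=1$. So $h$ is an isomorphism over $\Spf A$.
\end{proof}

Let $Z\subset\X_s$ be smooth, connected and locally closed, of
codimension $c$. The \emph{dilatation} $\X_Z\to\X$ is universal
among morphisms from flat formal $R$-schemes whose special fiber
factors through $Z$ (cf.\ \cite[\S3.2]{BLR}). Locally, choose
\'etale coordinates $x_1,\ldots,x_d$ on $\X$ such that $Z$ is
defined by $\pi,x_1,\ldots,x_c$. Then $\X_Z$ is obtained by
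adjoining $x_1/\pi,\ldots,x_c/\pi$, and these functions together
with $x_{c+1},\ldots,x_d$ are \'etale coordinates on $\X_Z$. Thus
$\X_Z$ is smooth and connected, its special fiber is locally
$Z\times\A^c$, its generic fiber is locally the domain
$\{|x_1|,\ldots,|x_c|\leq|\pi|\}$, and $e(\X_Z/\X)=c$.

Consequently, if $\X_s$ is partitioned into finitely many such $Z$,
then $\X'=\coprod\X_Z\to\X$ is a refinement, and $[\X'_s]=[\X_s]$
in $\Lambda$. If $W\subset\mY_{0,s}$ is smooth, connected and
locally closed, and $h_s(W)\subset Z$, then $h$ lifts to
$\mY_W\to\X_Z$, and the chain rule gives
\begin{equation}\label{jac}
e(\mY_W/\X_Z)=e(\mY_0/\X)-(\dim W-\dim Z).
\end{equation}

\subsection{The descent}
\begin{theorem}\label{indep}
The special fibers of any two weak N\'eron models of a rigid
$K$-variety have the same class in $K_0(Var_k)/(\LL-1)$.
\end{theorem}
\begin{proof}
Applying (M1) and (M2) to the intersection of the two generic
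fibers, we find a common refinement. So it suffices to show that
$[\mY_s]=[\X_s]$ in $\Lambda$ for every refinement $h:\mY\to\X$.

Call a component $\mY_0$ \emph{ruled} if there is an isomorphism
$\mY_{0,s}\cong T\times\A^1$ such that $h_s$ factors through $T$.
With $e=e(\mY_0/\X)$, define the \emph{weight} of $\mY_0$ to be
$2e$ if $e=0$ or $\mY_0$ is ruled, and $2e+1$ otherwise. We use
induction on the largest weight of a component.

If all weights are zero, then $h$ is \'etale. An $F$-point of
$\X_\eta$ that specializes to $x$ then lifts uniquely through each
point of $h_s^{-1}(x)(k^s)$. As $h_\eta$ is bijective on
$F$-points, $h_s$ is bijective on $k^s$-points. Being \'etale, it
is an isomorphism.

For the induction step, we construct finite partitions of $\X_s$
and $\mY_s$ into smooth connected locally closed sets, such that
each part $W$ of $\mY_s$ maps into a part $Z$ of $\X_s$. We will
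arrange that the weight of $\mY_W$ over $\X_Z$ is zero, or smaller
than the weight of the component $\mY_0$ that contains $W$. The
induction hypothesis then applies to the refinement
$\coprod\mY_W\to\coprod\X_Z$, whose special fibers have the classes
$[\mY_s]$ and $[\X_s]$.

We argue by Noetherian induction on $\X_s$. Let $Z$ be a non-empty
smooth connected open in the closed subset that remains to be
partitioned; it exists because $k$ is perfect. Partition
$h_s^{-1}(Z)$ into smooth connected locally closed sets $W$, taking
them of the form $W_0\times\A^1$ on the ruled components. We are
free to shrink $Z$, restricting the $W$ and discarding those that
become empty. So we may assume that every $W\to Z$ is dominant. Put
$e=e(\mY_0/\X)$. If $e=0$ or $\dim W>\dim Z$, then \eqref{jac}
gives what we want.

Suppose that $e>0$ and $\dim W=\dim Z$. Then $\mY_0$ is not ruled,
since otherwise $W_0$ would dominate $Z$. Its weight is thus
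$2e+1$, while $e(\mY_W/\X_Z)=e$. It is enough to show that $\mY_W$
becomes ruled when $Z$ is shrunk, a property that survives further
shrinking. As $W\to Z$ is generically finite, shrinking $Z$ allows
us to place $W$ inside any prescribed dense open of it. So we may
assume that $Z$ and $W$ are defined in coordinate charts by
$\pi,x_1,\ldots,x_c$ and $\pi,y_1,\ldots,y_c$, and that
$h^*x_i=\pi b_i+\sum_ja_{ij}y_j$. On special fibers,
$\mY_W\to\X_Z$ is then the map
$$W\times\A^c\to Z\times\A^c,\qquad
(w,\xi)\mapsto\bigl(h_s(w),\,b(w)+a(w)\xi\bigr).$$
By Lemma \ref{dominant} it is not dominant, so $\det a$ vanishes on
$W$. Over a dense open of $W$, a linear change of the coordinates
$\xi$ makes the last column of $a$ zero. After shrinking $Z$, the
map no longer depends on the last coordinate, and $\mY_W$ is ruled.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and
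J.~W{\l}odarczyk. Torification and factorization of birational
maps. \emph{J. Amer. Math. Soc.} 15 (2002), 531--572.

\bibitem{Bi} F.~Bittner. The universal Euler characteristic for
varieties of characteristic zero. \emph{Compos. Math.} 140 (2004),
1011--1032.

\bibitem{BL} S.~Bosch and W.~L\"utkebohmert. Formal and rigid
geometry I. Rigid spaces. \emph{Math. Ann.} 295 (1993), 291--317.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud.
\emph{N\'eron models}. Springer, 1990.

\bibitem{BS} S.~Bosch and K.~Schl\"oter. N\'eron models in the
setting of formal and rigid geometry. \emph{Math. Ann.} 301 (1995),
339--362.

\bibitem{Bu} E.~Bultot. \emph{Motivic integration and logarithmic
geometry}. PhD thesis, KU Leuven, 2015. arXiv:1505.05688.

\bibitem{DeLu} P.~Deligne and G.~Lusztig. Representations of
reductive groups over finite fields. \emph{Ann. of Math.} 103
(1976), 103--161.

\bibitem{DL1} J.~Denef and F.~Loeser. Germs of arcs on singular
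algebraic varieties and motivic integration. \emph{Invent. Math.}
135 (1999), 201--232.

\bibitem{DL2} J.~Denef and F.~Loeser. Lefschetz numbers of iterates
of the monodromy and truncated arcs. \emph{Topology} 41 (2002),
1031--1040.

\bibitem{HN} L.~H.~Halle and J.~Nicaise. Motivic zeta functions of
degenerating Calabi--Yau varieties. \emph{Math. Ann.} 370 (2018),
1277--1320.

\bibitem{Hi} H.~Hironaka. Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II.
\emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem{HL} E.~Hrushovski and F.~Loeser. Monodromy and the
Lefschetz fixed point formula. \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} 48 (2015), 313--349.

\bibitem{Ki} R.~Kiehl. Die de Rham Kohomologie algebraischer
Mannigfaltigkeiten \"uber einem bewerteten K\"orper. \emph{Publ.
Math. IH\'ES} 33 (1967), 5--20.

\bibitem{LS} F.~Loeser and J.~Sebag. Motivic integration on smooth
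rigid varieties and invariants of degenerations. \emph{Duke Math.
J.} 119 (2003), 315--344.

\bibitem{Ni} J.~Nicaise. A trace formula for varieties over a
discretely valued field. \emph{J. Reine Angew. Math.} 650 (2011),
193--238. arXiv:0805.1323.

\bibitem{Ni2} J.~Nicaise. Geometric criteria for tame ramification.
\emph{Math. Z.} 273 (2013), 839--868.

\bibitem{NS1} J.~Nicaise and J.~Sebag. Motivic Serre invariants,
ramification, and the analytic Milnor fiber. \emph{Invent. Math.}
168 (2007), 133--173.

\bibitem{NS2} J.~Nicaise and J.~Sebag. A note on motivic
integration in mixed characteristic. arXiv:0912.4887.

\bibitem{RZ} M.~Rapoport and Th.~Zink. \"Uber die lokale
Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und
verschwindende Zyklen in ungleicher Charakteristik. \emph{Invent.
Math.} 68 (1982), 21--101.
\end{thebibliography}
\end{document}
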